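\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CCC}{\mathbb{C}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{The C*-algebra of an equivariant vector bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact group $G$ act on a compact Hausdorff space $X$ and let $E$, $F$ be $G$-vector bundles of rank $\geq 2$. We show that three conditions are equivalent: the Cuntz-Pimsner algebras $O_E$ and $O_F$ are equivariantly isomorphic over $X$; they are equivariantly Morita equivalent over $X$; the bundles generate the same tensor category, and $1-[E]$ and $1-[F]$ are associates in its Grothendieck ring. The only hypothesis is that the orbits at which no tensor power of $F$ has two independent invariant vectors form a totally disconnected set. It holds automatically if $G$ is finite or $X$ is a point, and it cannot be omitted. For trivial $G$ this strengthens a theorem of Dadarlat: already the $K^0(X)$-module $K_0(O_E)$ determines $O_E$. For $X$ a point it classifies all quasi-free actions of compact groups on the Cuntz algebras $O_n$, $2\leq n<\infty$, completing a result of Gabe.
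\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact group acting on a compact Hausdorff space $X$. By a \emph{bundle} we mean a hermitian $G$-vector bundle over $X$. The sections of a bundle $E$ form a Hilbert $C(X)$-bimodule $\Gamma(E)$. Its Cuntz-Pimsner algebra $O_E$ is a locally trivial field of Cuntz algebras over $X$ \cite{Pim,Vas}, and it inherits an action of $G$; these actions were studied in \cite{Dea,Vai}. We ask when $O_E$ and $O_F$ are isomorphic as $G$-$C(X)$-algebras. No countability or dimension assumptions are made on $G$ or $X$.

The answer is known in two extreme cases. Suppose that $G$ is trivial, $X$ is metrizable and the ranks are at least two. Dadarlat \cite[Thm.~1.1]{Dad} proved that $O_E$ embeds unitally in $O_F$ over $X$ exactly when $1-[F]$ divides $1-[E]$ in $K^0(X)$, and that the algebras are isomorphic exactly when the quotient can be chosen of rank one. Sogabe \cite{Sog} gave another approach for finite complexes. If instead $X$ is a point, then $E$ is a representation of $G$ and $O_E$ is a Cuntz algebra with a quasi-free action. Gabe \cite{Gabe} proved that two such actions are conjugate exactly when $1-[E]$ and $1-[F]$ are associates in the representation ring $R(G)$. He assumes that $G$ is second countable and that every irreducible representation occurs in the tensor powers of both $E$ and $F$. This assumption makes the actions isometrically shift-absorbing, see \cite{Izu,MS}, so that the classification theorem of Gabe and Szab\'o \cite{GS} applies. Dadarlat's proof rests in a similar way on Kirchberg's classification theorem \cite{Kir}.

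In general the ring $K^0_G(X)$ has to be replaced by one that is adapted to the bundle. Write $E^k=E^{\otimes k}$. Let $\cC_E$ be the class of bundles that embed in a finite direct sum of powers $E^k$, $k\geq 0$, and let $K(\cC_E)$ be its Grothendieck ring. If, for each $x$, every irreducible representation of the stabilizer $G_x$ occurs in a power of $E_x$, then $K(\cC_E)=K^0_G(X)$ by Lemma~\ref{lem:local}.

Call a representation $W$ of a compact group $H$ \emph{exceptional} if $\dim (W^k)^H\leq 1$ for all $k$. Let $Z_E$ be the set of $x\in X$ for which the $G_x$-representation $E_x$ is exceptional. It is closed and invariant. We say that $E$ is \emph{regular} if $Z_E=\emptyset$.

\begin{theorem}\label{thm:main}
Let $E$ and $F$ be bundles of rank $\geq 2$. Consider the conditions:
\begin{itemize}
\item[(i)] $O_E\cong O_F$ as $G$-$C(X)$-algebras;
\item[(ii)] $O_E$ and $O_F$ are Morita equivalent as $G$-$C(X)$-algebras;
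\item[(iii)] $\cC_E=\cC_F$ and $1-[E]=(1-[F])h$ for a unit $h$ of $K(\cC_F)$.
\end{itemize}
Then {\rm (i)} $\Rightarrow$ {\rm (ii)} $\Rightarrow$ {\rm (iii)}. If $Z_F/G$ is empty or totally disconnected, the three conditions are equivalent.
\end{theorem}

In (ii) we require an imprimitivity bimodule with a compatible $G$-action on which the two actions of $C(X)$ agree. Thus (ii) follows from stable conjugacy and from cocycle conjugacy over $X$.

Exceptional representations are described in Lemma~\ref{lem:circle}. It follows from that description that a bundle $F$ of rank $\geq 2$ is regular whenever the characters $\det F_x$ have finite order. So Theorem~\ref{thm:main} applies to all bundles of rank $\geq2$ when the stabilizers are finite, and for arbitrary actions it applies to complexifications of real $G$-bundles of rank $\geq 2$. There is a companion result for embeddings.

\begin{theorem}\label{thm:embed}
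Let $E$ and $F$ be regular bundles. There is a unital equivariant $C(X)$-linear embedding $O_E\to O_F$ if and only if $E\in\cC_F$ and $1-[F]$ divides $1-[E]$ in $K(\cC_F)$.
\end{theorem}

For trivial $G$ we recover Dadarlat's theorem without metrizability, and we find that much weaker data determine $O_E$.

\begin{corollary}\label{cor:trivial}
Let $E$ and $F$ be vector bundles of rank $\geq 2$ over a compact Hausdorff space $X$. The following are equivalent:
\begin{itemize}
\item[(i)] $O_E\cong O_F$ as $C(X)$-algebras;
\item[(ii)] $O_E\otimes\cK\cong O_F\otimes\cK$ as $C(X)$-algebras;
\item[(iii)] $K_0(O_E)\cong K_0(O_F)$ as $K^0(X)$-modules;
\item[(iv)] $(1-[E])K^0(X)=(1-[F])K^0(X)$.
\end{itemize}
\end{corollary}

For $X$ a point, all the hypotheses of Gabe's theorem disappear.

\begin{corollary}\label{cor:point}
Let $V$ and $W$ be unitary representations of a compact group $G$, of finite dimension $\geq 2$. The quasi-free actions on $O_V$ and $O_W$ are conjugate if and only if they are Morita equivalent, if and only if $\cC_V=\cC_W$ and $1-[V]$ and $1-[W]$ are associates in $K(\cC_W)$. If $W$ is exceptional, this happens only when $V\cong W$.
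\end{corollary}

For example, let $s,t$ be the coordinate characters of $\TTT^2$. The representations $1+s^2+s^{-3}+t$ and $1+s^3+s^{-2}+st$ give conjugate actions on $O_4$, although $t^{-1}$ occurs in none of their powers. On the other hand, the faithful representations $V=1+t+t^2$ and $W=1+t^2+t^3$ of $\TTT$ give non-conjugate actions on $O_3$, although $1-[W]=t(1-[V])$ in $R(\TTT)$.

One would like Theorem~\ref{thm:main} to hold with no hypothesis on $Z_F$. This is false.

\begin{theorem}\label{thm:example}
Let $\TTT$ act trivially on $S^2$, let $t$ be its standard character, and let $L$ be a nontrivial line bundle on $S^2$ with trivial action. Then $E=1\oplus (t\otimes L)$ and $F=1\oplus t$ satisfy condition {\rm (iii)} of Theorem~\ref{thm:main}, but there is no unital equivariant $C(S^2)$-linear $*$-homomorphism $O_E\to O_F$.
\end{theorem}

Here $Z_F/G$ has dimension two. We do not know whether (iii) implies (i) when $Z_F/G$ has dimension one. Nor do we settle the case of the gauge action over a general space, that is, the graded isomorphism problem considered in \cite{Vas}.

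The proofs use neither \cite{Kir} nor \cite{GS}. We attach to each homomorphism $O_E\to O_F$ a Fredholm index which is a quotient of $1-[E]$ by $1-[F]$. In particular the unit $h$ can be read off from a conjugacy, a possibility raised in \cite{Gabe}. In the other direction we prove an equivariant form of R{\o}rdam's uniqueness theorem for Cuntz algebras \cite{Ror1}, valid for arbitrary target algebras. Two devices in its proof are borrowed from the classification of purely infinite algebras: comparison of projections in a relative commutant, as in \cite{Gabe2}, and the subdivision of a homotopy into a long direct sum, as in \cite{Phi}. What makes them available here is a construction with symmetric and antisymmetric tensors, Lemma~\ref{lem:w}. It provides global invariant versions of the isometries used to prove simplicity in \cite{Cu1,DR}.

Section~\ref{sec:tensor} deals with tensor powers and Section~\ref{sec:index} with the index. The implication (ii) $\Rightarrow$ (iii) is proved in Section~\ref{sec:morita}, and the uniqueness theorem in Section~\ref{sec:unique}. Theorems~\ref{thm:main} and~\ref{thm:embed} and the corollaries are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}.

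\section{Tensor powers of a bundle}\label{sec:tensor}

The algebra $O_E$ is the universal unital $C(X)$-algebra generated by the module $\Gamma(E)$ subject to
\[
\xi^*\eta=\langle\xi,\eta\rangle,\qquad \sum_i\xi_i\xi_i^*=1.
\]
Here $(\xi_i)$ is any finite frame, that is, $\sum_i\xi_i\langle\xi_i,\xi\rangle=\xi$ for all $\xi$. We identify $\xi\otimes\eta$ with the product $\xi\eta$, so that $\Gamma(E^k)\subset O_E$. We also regard $\End(E^k)$ as a subalgebra of $O_E$; an endomorphism $\theta$ then multiplies $\Gamma(E^{k+l})$ as $\theta\otimes 1$.

A $G_x$-invariant vector in a fiber $P_x$ extends to an invariant section of the bundle $P$: extend it over the orbit, then over $X$, and average \cite{Seg}. This shows that $Z_E$ is closed. It also shows that $G_x$-maps $P_x\to Q_x$ extend to equivariant bundle maps.

A \emph{tensor class} is a class $\cC$ of bundles which contains the trivial line bundle $1$ and is closed under isomorphisms, direct sums, tensor products and invariant subbundles. Its Grothendieck ring is denoted by $K(\cC)$. If $X$ is a point, $K(\cC)$ is the subring of $R(G)$ spanned by the irreducible representations in $\cC$.

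\begin{lemma}\label{lem:local}
{\rm (a)} A bundle $P$ belongs to $\cC_E$ if and only if $P_x\in\cC_{E_x}$ for all $x$.

{\rm (b)} An element of $K(\cC)$ which vanishes in $R(G_x)$ for all $x$ is nilpotent.
\end{lemma}

\begin{proof}
(a) An embedding of $P_x$ in a sum of powers of $E_x$ extends to an equivariant bundle map which is injective near the orbit of $x$. By compactness, a finite direct sum of such maps is injective everywhere. The converse is clear.

(b) Write the element as $[P]-[Q]$, so that $P_x\cong Q_x$ for all $x$. There are equivariant maps $d_1,\dots,d_r:P\to Q$ such that at each point some $d_i$ is invertible. The tensor product of these two-term complexes is exact. Its terms and the kernels of its differentials lie in $\cC$. Hence its Euler characteristic $([P]-[Q])^r$ vanishes in $K(\cC)$.
\end{proof}

\begin{lemma}\label{lem:w}
Let $E$ be regular.

{\rm (a)} Some power $E^p$ has two orthonormal invariant sections $a,b$.

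{\rm (b)} For each $N\geq1$ there is an isometry $w\in O_E^G$ such that $w^*\xi w=0$ for all $\xi\in\Gamma(E^k)$ with $1\leq k\leq N$.
\end{lemma}

\begin{proof}
(a) Cover $X$ by invariant open sets $U_1,\dots,U_r$ such that a power $E^{k_i}$ has orthonormal invariant sections $a_i,b_i$ over $U_i$. Passing to tensor powers of these sections, we may assume that all $k_i$ equal $k$. The unit sections
\[
\sigma_i=a_i\otimes a_i,\qquad \alpha_i=(a_i\otimes b_i-b_i\otimes a_i)/\sqrt2
\]
are eigenvectors of the flip of $E^k\otimes E^k$, with eigenvalues $1$ and $-1$. So $\sigma_i\perp\alpha_j$ on $U_i\cap U_j$ for all $i,j$. For $1\leq l\leq 2r$ let $c_{i,l}$ be the tensor product of $2r$ factors, of which the $l$th is $\alpha_i$ and the others are $\sigma_i$. Then $c_{i,l}\perp c_{j,m}$ whenever $l\neq m$. Choose invariant real functions $f_i$ supported in $U_i$ with $\sum f_i^2=1$, and set $a=\sum_i f_ic_{i,i}$ and $b=\sum_i f_ic_{i,r+i}$.

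(b) Form $\sigma,\alpha\in\Gamma(E^{2p})$ from $a,b$ by the same formulas. Let $L=2p(N+1)$ and partition the tensor positions of $E^L$ into the sets
\[
I_k=\{1+k+(N+1)j: 0\leq j<2p\},\qquad 0\leq k\leq N.
\]
Let $w\in\Gamma(E^L)$ be the invariant unit section obtained by putting $\alpha$ in the positions $I_0$ and a copy of $\sigma$ in each of $I_1,\dots,I_N$, in increasing order. Fix $1\leq k\leq N$. Let $\theta\in\End(E^L)$ exchange the first $p$ positions of $I_k$ with the last $p$. It is a self-adjoint unitary and $\theta w=w$. If $\xi\in\Gamma(E^k)$, then the factor $\alpha$ of $\xi\otimes w$ occupies the positions $I_0+k=I_k$. Therefore $\theta\xi w=-\xi w$, and $w^*\xi w=w^*\theta\xi w=-w^*\xi w$.
\end{proof}

We turn to the exceptional representations.

\begin{lemma}\label{lem:circle}
Let $H\subset U(W)$ be a closed subgroup. Then $W$ is exceptional if and only if there is a continuous homomorphism from $\TTT$ to the center of $H$ such that all $\TTT$-weights of $W$ are $\geq 0$ and $\dim W^\TTT\leq 1$. In that case it can be chosen so that $H$ acts on $W^\TTT$ through a finite group.
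\end{lemma}

\begin{proof}
If such a homomorphism exists, then $(W^k)^H\subset (W^\TTT)^k$, so $W$ is exceptional.

Conversely, let $W$ be exceptional. Let $W=\bigoplus W_\mu$ be its weight decomposition for the identity component $H_c$ of the center of $H$. Let $\Lambda$ be the set of weights $\mu$ such that $-\mu$ lies in the cone generated by all the weights. This cone is rational polyhedral. Hence there is a homomorphism $\TTT\to H_c$ on which the weights in $\Lambda$ vanish and the others are positive. Then $W^\TTT=\bigoplus_{\mu\in\Lambda}W_\mu$, and we may assume that $\Lambda\neq\emptyset$.

There are integers $m_\mu>0$ with $\sum_{\mu\in\Lambda}m_\mu(\dim W_\mu)\mu=0$. The character $\prod_{\mu\in\Lambda}(\det W_\mu)^{m_\mu}$ of $H$ is trivial on $H_c$. Its differential is $\Ad$-invariant and vanishes on the $\Ad$-fixed vectors, so it is zero. Thus the character has finite order, and after multiplying the $m_\mu$ by that order it is trivial. Let $\omega$ be the tensor product of $m_\mu$ copies of a nonzero antisymmetric tensor of top degree in $W_\mu$, over all $\mu\in\Lambda$. This is an invariant vector in some $W^k$, $k\geq1$. Since $\omega^{\otimes j}$ spans $(W^{jk})^H$, it is either symmetric or antisymmetric, and for $jk>\dim W$ it must be symmetric. This excludes both a space $W_\mu$ of dimension $\geq2$ with $\mu\in\Lambda$ and two distinct weights in $\Lambda$. So $W^\TTT$ is a character of finite order.
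\end{proof}

\begin{lemma}\label{lem:rigid}
Let $H\subset U(W)$ be closed, with $W$ exceptional, and let $V$ be a representation of $H$. Suppose that $\dim V,\dim W\geq2$ and $1-[V]=(1-[W])h$, where either
\begin{itemize}
\item[(a)] $h$ is a unit of $K(\cC_W)$, or
\item[(b)] $h$ is a unit of $R(H)$ and $(W^k)^H=0$ for all $k\geq1$.
\end{itemize}
Then $h=1$ and $V\cong W$.
\end{lemma}

\begin{proof}
Choose $\TTT\to H$ as in Lemma~\ref{lem:circle}. It grades $R(H)$ by weight. View the elements of $R(H)$ as functions on $H$. For $g\in H$ the function $z\mapsto h(gz)$ on $\TTT$ is an invertible Laurent polynomial, hence a monomial. The integer $h(1)$ is $\pm1$, and comparison of dimensions gives $h(1)=1$.

(a) Only weights $\geq0$ occur in $K(\cC_W)$. So all these monomials are constant and $h$ has weight zero. If $W^\TTT=0$, the weight zero part of $K(\cC_W)$ is $\ZZZ$, and $h=1$. Otherwise $W^\TTT$ is a character $\chi$ of finite order $n$, and the weight zero part is the group ring $\ZZZ[\chi]$. From $1-[V^\TTT]=(1-\chi)h$ we get $V^\TTT=\chi^m$ with $1\leq m\leq n$. The element $h-(1+\dots+\chi^{m-1})$ is killed by $1-\chi$, so it equals $c(1+\dots+\chi^{n-1})$ with $c\in\ZZZ$. Then $1=h(1)=m+cn$. Hence $m=1$, $c=0$ and $h=1$.

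(b) Here $W^\TTT=0$. On $\TTT$ we have $h(z)=z^k$ for some $k$, and so $[V]+z^k=1+z^k[W]$ in $R(\TTT)$. If $k\neq0$, the weight $k$ would occur in $z^k[W]$, which is impossible. So $V$ and $W$ have the same weights, all positive. For each $g$, the values of $1-[V]$ and $1-[W]$ at $gz$ are then polynomials in $z$ with constant term $1$. The monomial $h(gz)$ is their quotient, so it equals $1$.
\end{proof}

\section{K-theory invariants of morphisms}\label{sec:index}

A \emph{morphism} will mean a unital, equivariant, $C(X)$-linear $*$-homomorphism between unital $G$-$C(X)$-algebras. If $E$ has rank $\geq2$, the fibers of $O_E$ are simple, so every morphism $O_E\to O_F$ is injective. For a bundle $P$ put $P_B=\Gamma(P)\otimes_{C(X)}B$.

By the universal property, morphisms $\varphi:O_E\to B$ correspond bijectively to equivariant unitaries
\[
S_\varphi:E_B\to B,\qquad S_\varphi(\xi\otimes c)=\varphi(\xi)c.
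\]
If $u\in B^G$ is unitary, we write $u\cdot\varphi$ for the morphism $\xi\mapsto u\varphi(\xi)$. Any two morphisms are related by $\psi=u(\psi,\varphi)\cdot\varphi$, where
\[
u(\psi,\varphi)=S_\psi S_\varphi^*=\sum_i\psi(\xi_i)\varphi(\xi_i)^*\in B^G.
\]
Set $\lambda_\varphi(c)=\sum_i\varphi(\xi_i)c\,\varphi(\xi_i)^*$ and $\lambda=\lambda_{\id}$. Then $\lambda=\theta\cdot\id$, where $\theta$ is the flip of $E^2$. As $\theta$ is a self-adjoint invariant unitary, there is a path of morphisms $\lambda_t:O_E\to O_E$ from $\lambda_0=\id$ to $\lambda_1=\lambda$. For $O_n$ this homotopy was used by Cuntz \cite{Cu2}.

Fix a tensor class $\cC$. Let $\cH$ be the orthogonal sum of countably many copies of $\Gamma(P)$, for one $P$ in each isomorphism class in $\cC$. For a $G$-$C(X)$-algebra $B$, not necessarily unital, define
\[
K^\cC_*(B)=K_*\big(\cK(\cH\otimes_{C(X)}B)^G\big).
\]
The algebra on the right depends exactly on $B$, so this functor is homotopy invariant and has six-term exact sequences. For unital $B$ it is the K-theory of the category of equivariant direct summands of the modules $P_B$, $P\in\cC$. In particular $K_0^\cC(C(X))=K(\cC)$. If $\cC$ consists of all bundles, then $K_*^\cC=K_*^G$. At the other extreme, $(F^k)_{O_F}\cong O_F$ for all $k$, and hence
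\begin{equation}\label{eq:fixed}
K_*^{\cC_F}(O_F)=K_*(O_F^G).
\end{equation}

For unital $B$, let $K^\cC(X,B)$ be the relative K-group of the functor $P\mapsto P_B$. It is generated by triples $[P,Q,u]$, where $P,Q\in\cC$ and $u:P_B\to Q_B$ is an equivariant unitary, and $[P,Q,u]+[Q,R,v]=[P,R,vu]$. By \cite[II.3.22]{Kar} there is a natural exact sequence
\begin{equation}\label{eq:rel}
K_1^\cC(C(X))\to K_1^\cC(B)\to K^\cC(X,B)\to K(\cC)\to K_0^\cC(B).
\end{equation}
The second map sends an automorphism $u$ of $P_B$ to $[P,P,u]$, and the third sends $[P,Q,u]$ to $[P]-[Q]$. Tensor products make \eqref{eq:rel} a sequence of $K(\cC)$-modules. For $F\in\cC$ put $\tau_F=[F,1,S_{\id}]\in K^\cC(X,O_F)$.

The next statement is a form of Pimsner's theorem \cite{Pim}; see \cite{AR} for a related description of the relative group. We repeat Pimsner's argument to show that it stays within $\cC$.

\begin{proposition}\label{prop:free}
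If $F\in\cC$, then $K^\cC(X,O_F)$ is a free $K(\cC)$-module with basis $\tau_F$.
\end{proposition}

\begin{proof}
Let $\cF=\bigoplus_{k\geq0}\Gamma(F^k)$, let $e$ be the projection onto its summand $C(X)$, and let $0\to\cK(\cF)\to T\to O_F\to0$ be the Toeplitz extension. Since $\cF\otimes\cH\cong\cH$ equivariantly, the corner embedding $\kappa_B:B\to\cK(\cF\otimes B)$ given by $e$ induces an isomorphism on $K_*^\cC$ for every $B$.

We claim that so does the inclusion $\iota:C(X)\to T$. Let $\sigma$ be the defining representation of $T$ on $\cF$. Let $\sigma^+$ be its restriction to the invariant submodule of positive degrees for the creation operators, that is, $\sigma^+(f)=f(1-e)$ and $\sigma^+(\xi)=\sigma(\xi)(1-e)$. The equivariant quasi-homomorphism $(\sigma,\sigma^+)$ induces a map
\[
\beta:K_*^\cC(T)\to K_*^\cC(\cK(\cF))\cong K_*^\cC(C(X)).
\]
We have $\beta\iota_*=\id$ because $\sigma(f)=fe+\sigma^+(f)$. On $\cF\otimes T$ the operators
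\[
\rho_t(\xi)=\cos t\;\sigma(\xi)e\otimes1+\sin t\;e\otimes\xi+\sigma^+(\xi)\otimes1,\qquad 0\leq t\leq\pi/2,
\]
satisfy $\rho_t(\xi)^*\rho_t(\eta)=\langle\xi,\eta\rangle$. They define a path of equivariant representations of $T$ which agree with $\sigma^+\otimes1$ modulo $\cK(\cF\otimes T)$. Moreover $\rho_0=\sigma\otimes1$, while $\rho_{\pi/2}$ is the orthogonal sum of $\kappa_T$ and $\sigma^+\otimes1$. Hence $\iota_*\beta=\id$, which proves the claim.

Now compare \eqref{eq:rel} with the six-term sequence of the Toeplitz extension. By excision and the five lemma we obtain an isomorphism
\[
K^\cC(X,O_F)\cong K_0^\cC(\cK(\cF))\cong K(\cC).
\]
It sends $[P,Q,u]$ to the Fredholm index of the operator $P\otimes\cF\to Q\otimes\cF$ defined by an equivariant lift $P_T\to Q_T$ of $u$. It is therefore $K(\cC)$-linear. The unitary $S_{\id}$ lifts to an isometry $F\otimes\cF\to\cF$ with cokernel $e\cF$, so $\tau_F$ is sent to $-1$.
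\end{proof}

Let $E,F\in\cC$. We define the \emph{index} $\ind\varphi\in K(\cC)$ of a morphism $\varphi:O_E\to O_F$ by
\[
\varphi_*\tau_E=[E,1,S_\varphi]=(\ind\varphi)\,\tau_F.
\]
It is compatible with enlarging $\cC$, with restriction to closed invariant subsets, and with passage to the fiber at $x$ and the group $G_x$. By Proposition~\ref{prop:free}, the sequence \eqref{eq:rel} becomes
\begin{equation}\label{eq:seq}
K_1^\cC(C(X))\to K_1^\cC(O_F)\xrightarrow{\ \delta_F\ }K(\cC)\xrightarrow{[F]-1}K(\cC)\to K_0^\cC(O_F).
\end{equation}
The following rules are immediate from the definitions:
\begin{gather}
1-[E]=(1-[F])\ind\varphi,\qquad \ind(\psi\varphi)=\ind\psi\cdot\ind\varphi,\label{eq:ind1}\\
\ind(u\cdot\varphi)=\ind\varphi+\delta_F[u],\qquad \delta_F\circ\varphi_*=(\ind\varphi)\,\delta_E.\label{eq:ind2}
\end{gather}
If $X$ is a point, then $K_1^\cC(\CCC)=0$. In that case $\delta_F$ identifies $K_1^\cC(O_F)$ with the annihilator of $1-[F]$, and the Toeplitz extension shows that $K_0^\cC(O_F)=K(\cC)/(1-[F])$.

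\section{What does a Morita equivalence preserve?}\label{sec:morita}

\begin{lemma}\label{lem:contain}
Let $V,W$ be representations of a compact group $H$ with $(W^p)^H\neq0$ for some $p\geq1$. If there is a morphism $\varphi:O_V\to O_W$, then $V\in\cC_W$.
\end{lemma}

\begin{proof}
The $*$-algebra generated by $W$ is dense in $O_W$ and is a union of finite dimensional invariant subspaces. By approximating and averaging we find an equivariant linear map $f$ from $V$ to this $*$-algebra with $\|f(\xi)-\varphi(\xi)\|\leq\|\xi\|/2$. Let $a\in W^p$ be an invariant unit vector. For large $n$ the space $f(V)a^n$ lies in $\sum_{k\geq0} W^k$. Since $\|\varphi(\xi)a^n\|=\|\xi\|$, the equivariant map $\xi\mapsto f(\xi)a^n$ is injective.
\end{proof}

Let $M$ be a finitely generated projective equivariant Hilbert $O_F$-module. Write $M=pQ_{O_F}$, where $Q$ is a bundle and $p$ is an invariant projection. The unitary $1_Q\otimes S_{\id}$ carries $F\otimes M$ onto $\lambda(p)Q_{O_F}$. Choose a continuous path of invariant partial isometries $v_t$ from $p$ to $\lambda_t(p)$ with $v_0=p$. Composing with $v_1^*$ gives an equivariant unitary
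\begin{equation}\label{eq:absorb}
F\otimes M\cong M,
\end{equation}
and hence a morphism $\rho_M:O_F\to\End(M)$.

Two choices of $v_t$ differ by a path of invariant unitaries in $\End(M)$ starting at the identity. An isomorphism of modules is given by an invariant partial isometry, to which we may also apply $\lambda_t$. Therefore, up to homotopy, $\rho_M$ is well defined and is compatible with isomorphisms, direct sums and passage to fibers. For $M=Q_{O_F}$ we may take $\rho_M(c)=1_Q\otimes c$.

\begin{lemma}\label{lem:morita}
If $O_E$ and $O_F$ are Morita equivalent as $G$-$C(X)$-algebras, then there are morphisms $\varphi:O_E\to O_F$ and $\psi:O_F\to O_E$ such that $\ind\varphi_x\cdot\ind\psi_x=1$ in $R(G_x)$ for all $x$.
\end{lemma}

\begin{proof}
The imprimitivity bimodule $M$ is a finitely generated projective $O_F$-module with $\End(M)=O_E$. Put $\psi=\rho_M$, and define $\varphi$ in the same way from the conjugate bimodule. To compute the indices we may assume that $X$ is a point, and we take $\cC$ to consist of all representations.

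For a module $N$ as above, let $\mu_N$ be the composition
\[
K_1^G(O_F)\xrightarrow{(\rho_N)_*}K_1^G(\End(N))\to K_1^G(O_F),
\]
where the second map is induced by $N$. It is additive in $N$, so it depends only on $[N]\in K_0^G(O_F)$. For $N=Q_{O_F}$ it is multiplication by $[Q]$.

Let $\Phi:K_*^G(O_E)\to K_*^G(O_F)$ be the $R(G)$-linear isomorphism induced by $M$. Both $K_0^G$-groups are generated by the class of the unit. So $\Phi[1]=m[1]$ and $\Phi^{-1}[1]=m'[1]$ with $m,m'\in R(G)$, and $mm'-1$ is a multiple of $1-[F]$. On $K_1^G$ we have $\Phi\psi_*=\mu_M=m$, and likewise $\Phi^{-1}\varphi_*=m'$. Thus $\varphi_*\psi_*=mm'$. This is the identity, because $\delta_F$ identifies $K_1^G(O_F)$ with the annihilator of $1-[F]$.

By \eqref{eq:ind2}, the element $c=\ind(\varphi\psi)-1$ kills that annihilator. By \eqref{eq:ind1}, $c$ also belongs to it. So $c^2=0$, and $c=0$ since $R(G)$ is a ring of functions.
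\end{proof}

\begin{proposition}\label{prop:necessary}
In Theorem~\ref{thm:main}, {\rm (ii)} implies {\rm (iii)}.
\end{proposition}

\begin{proof}
Take $\varphi$ and $\psi$ from Lemma~\ref{lem:morita} and fix $x\in X$. The morphisms $\varphi_x$ and $\psi_x$ show that $E_x$ and $F_x$ have the same kernel in $G_x$. Let $H$ be the quotient by this kernel. The indices of $\varphi_x$ and $\psi_x$ can be computed in the tensor class of representations of $H$, so they are mutually inverse units of $R(H)$.

If one of $E_x$, $F_x$ has no nonzero invariant vector in any positive power, then $E_x\cong F_x$ by \eqref{eq:ind1} and Lemma~\ref{lem:rigid}(b). Otherwise Lemma~\ref{lem:contain} applies in both directions. In either case $\cC_{E_x}=\cC_{F_x}$. By Lemma~\ref{lem:local}(a), $\cC_E=\cC_F$.

Now compute the indices in $K(\cC_F)$. The element $\ind\varphi\cdot\ind\psi-1$ vanishes in every $R(G_x)$, so it is nilpotent by Lemma~\ref{lem:local}(b). Hence $h=\ind\varphi$ is a unit, and \eqref{eq:ind1} gives (iii).
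\end{proof}

\section{Approximate unitary equivalence}\label{sec:unique}

We use the following theorem of Cuntz \cite{Cu2}, see also \cite[Prop.~4.1.4]{Ror2}: \emph{two full, properly infinite projections in a C*-algebra are Murray-von Neumann equivalent if they have the same $K_0$-class.}

If $E$ is regular and there is a morphism $O_E\to B$, then $B^G$ is properly infinite by Lemma~\ref{lem:w}(a). So for each $n$ there is a row $y\in M_{1,n}(B^G)$ with $y^*y=1_n$. Replacing a unitary matrix $u$ by $1+y(u-1)y^*$, we see that for every ideal $I$ of $B^G$ each class in $K_1(I)$ is represented by a unitary in $1+I$.

\begin{lemma}\label{lem:dominate}
Let $E$ be regular, let $\varphi:O_E\to B$ and $\Psi:O_E\to M_n(B)$ be morphisms, and let $N\geq1$. There are $v_1,v_2\in M_{1,n}(B^G)$ such that $v_i^*v_j=\delta_{ij}1_n$ and
\[
\|\varphi(c)v_i-v_i\Psi(c)\|\leq 2\|c\|/\sqrt N\qquad\text{for } c\in\Gamma(E)\cup\Gamma(E)^*.
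\]
\end{lemma}

\begin{proof}
For $v\in M_{1,n}(B)$ put $\Theta(v)=\sum_i\varphi(\xi_i)v\Psi(\xi_i)^*$. This map does not depend on the frame, so it is equivariant. It satisfies
\[
\Theta(v)^*\Theta(v')=\lambda_\Psi(v^*v'),\quad \Theta(v)\Psi(\xi)=\varphi(\xi)v,\quad \varphi(\xi)^*\Theta(v)=v\Psi(\xi)^*.
\]
Take $a,b,w$ from Lemma~\ref{lem:w} and $y$ as above, and set $y_1=\varphi(wa)y$ and $y_2=\varphi(wb)y$. Then $y_i^*y_j=\delta_{ij}1_n$. For $1\leq k\leq N$, each term of $y_i^*\Theta^k(y_j)$ contains a factor $\varphi(w^*\xi w)$ with $\xi\in\Gamma(E^k)$, and so it vanishes. By the first identity, the elements $\Theta^k(y_i)$ with $0\leq k<N$ and $i=1,2$ are isometries with mutually orthogonal ranges. Set
\[
v_i=\frac1{\sqrt N}\sum_{k=0}^{N-1}\Theta^k(y_i).
\]
Then $v_i^*v_j=\delta_{ij}1_n$ and $\|\Theta(v_i)-v_i\|\leq2/\sqrt N$. The other two identities give the estimates.
\end{proof}

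\begin{theorem}\label{thm:unique}
Let $E$ be regular, let $\varphi,\psi:O_E\to B$ be morphisms, and let $J$ be an invariant closed ideal of $B$, possibly $B$ itself. Suppose that $u=u(\psi,\varphi)$ lies in $1+J^G$ and that $[u]=0$ in $K_1(J^G)$. Then there are unitaries $v_n\in1+J^G$ with $v_n\varphi(c)v_n^*\to\psi(c)$ for all $c\in O_E$.
\end{theorem}

\begin{proof}
Assume first that $J=B$. For some $m$ there is a path of unitaries $u_t\in M_{m+1}(B^G)$ from $1$ to $u\oplus1_m$. The morphisms $\Phi_t=u_t\cdot\varphi^{\oplus(m+1)}$ join $\varphi\oplus\varphi^{\oplus m}$ to $\psi\oplus\varphi^{\oplus m}$. Put
\[
\omega_n=\varphi^{\oplus m}\oplus\Phi_{1/n}\oplus\dots\oplus\Phi_{(n-1)/n}.
\]
Then $\varphi\oplus\omega_n=\bigoplus_{j=1}^n\Phi_{(j-1)/n}$, while $\psi\oplus\omega_n$ is conjugate by a permutation matrix to $\bigoplus_{j=1}^n\Phi_{j/n}$. The difference of these two sums tends to zero pointwise.

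The morphisms $\Psi_n=\varphi\oplus\psi\oplus\omega_n:O_E\to M_{k_n}(B)$ define a $*$-homomorphism
\[
\Psi:O_E\to\prod_nM_{k_n}(B)\Big/\bigoplus_nM_{k_n}(B).
\]
Let $D$ be the unital C*-algebra of those elements of the quotient which commute with $\Psi(O_E)$ and are represented by sequences of invariant matrices. The three summands of $\Psi_n$ give projections $p,q,r\in D$. The permutation matrices show that $p+r\sim q+r$ in $D$. Hence $[p]=[q]$ in $K_0(D)$.

Apply Lemma~\ref{lem:dominate} to $\varphi$ and $\Psi_n$ with $N=n$. It yields two isometries in $D$ with orthogonal ranges under $p$. Thus $p$ is full and properly infinite, and by symmetry so is $q$. By Cuntz's theorem $p\sim q$. A partial isometry from $p$ to $q$ is represented by a sequence in $B^G$ which is asymptotically unitary and asymptotically intertwines $\varphi$ and $\psi$. The unitary parts of its terms are the required $v_n$.

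For general $J$, let $B'=\{(b,c)\in B\oplus O_E: b-\varphi(c)\in J\}$. The morphisms $(\varphi,\id)$ and $(\psi,\id)$ take values in $B'$. They differ by the unitary $(u,1)$, whose class in $K_1(B'^G)$ is zero. The first part gives invariant unitaries $(b_n,c_n)\in B'$ which asymptotically conjugate the first morphism to the second. The sequence $(c_n)$ is then asymptotically central in $O_E$, and we take $v_n=b_n\varphi(c_n)^*\in1+J^G$.
\end{proof}

The next lemma is an instance of a criterion from \cite{BRR}.

\begin{lemma}\label{lem:K1}
If $E$ is regular, every unitary $u$ in $A=O_E^G$ with $[u]=0$ in $K_1(A)$ is homotopic to $1$ in the unitary group of $A$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:dominate} with $\varphi=\Psi=\id$ gives isometries $v_1,v_2\in A$ with orthogonal ranges that almost commute with $u$ and $u^*$. Put $p=v_1v_1^*$. Each of $p$ and $1-p$ dominates arbitrarily many orthogonal copies of $1$. The unitary $u$ is homotopic to one that commutes with $p$. Since $1-p$ is equivalent to a subprojection of $p$, a rotation deforms it further to $u'+(1-p)$ with $u'$ unitary in $pAp$. As $p$ is full, $u'\oplus p\oplus\dots\oplus p$ is homotopic to the identity in some matrix algebra over $pAp$. There is room under $1-p$ to carry out this homotopy in $A$.
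\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:embed}}\label{sec:proofs}

In this section indices are computed in $\cC_F$, and we use \eqref{eq:fixed} without comment.

\begin{proposition}\label{prop:exist}
Let $E,F$ be regular, with $E\in\cC_F$, and let $h\in K(\cC_F)$ satisfy $1-[E]=(1-[F])h$. Then there is a morphism $\varphi:O_E\to O_F$ with $\ind\varphi=h$.
\end{proposition}

\begin{proof}
Put $A=O_F^G$. The module $M=E_{O_F}$ is an equivariant direct summand of some $O_F^{\,n}$, so it is given by a projection over $A$. This projection is properly infinite, since $O_F\oplus O_F$ is a summand of $O_F$. By induction $(E^k)_{O_F}$ is a summand of a multiple of $M$ for every $k\geq1$. Some $E^p$ contains the trivial line bundle, so the projection is full. By \eqref{eq:seq} its $K_0$-class is that of $1_A$. Cuntz's theorem gives an equivariant unitary $E_{O_F}\to O_F$, and hence a morphism $\varphi_0$.

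By \eqref{eq:ind1}, $h-\ind\varphi_0$ is killed by $1-[F]$. So it equals $\delta_F[u]$ for a unitary $u\in A$. Take $\varphi=u\cdot\varphi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
A morphism $O_E\to O_F$ forces $E\in\cC_F$, by Lemmas~\ref{lem:contain} and~\ref{lem:local}(a). Divisibility then follows from \eqref{eq:ind1}. The converse is Proposition~\ref{prop:exist}.
\end{proof}

For a closed invariant set $Y\subset X$ write $O_E(Y)=O_{E|Y}$, and let $J_E$ be the kernel of the restriction map $O_E\to O_E(Y)$. We allow $Y=\emptyset$, in which case $J_E=O_E$.

\begin{lemma}\label{lem:elliott}
Let $E,F$ be regular. Let $\varphi:O_E\to O_F$ and $\psi:O_F\to O_E$ be morphisms which are mutually inverse over $Y$. If $\psi_*:K_1(J_F^G)\to K_1(J_E^G)$ is bijective, then there is an isomorphism $O_F\to O_E$ which is a pointwise limit of conjugates of $\psi$ by unitaries in $1+J_E^G$.
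\end{lemma}

\begin{proof}
Write $\approx$ for approximate unitary equivalence by invariant unitaries that equal $1$ over $Y$. The unitary $u=u(\psi\varphi,\id)$ lies in $1+J_E^G$. Choose a unitary $v\in1+J_F^G$ with $\psi_*[v]=-[u]$ and put $\varphi'=v\cdot\varphi$. Then $\psi\varphi'=(\psi(v)u)\cdot\id$, so $\psi\varphi'\approx\id$ by Theorem~\ref{thm:unique}. In particular $\varphi'_*$ is the inverse of $\psi_*$ on $K_1(J_E^G)$. The same argument, with the roles reversed, gives $\psi'$ with $\varphi'\psi'\approx\id$. Then $\psi\approx\psi\varphi'\psi'\approx\psi'$, and hence $\varphi'\psi\approx\id$.

Elliott's intertwining argument \cite[Cor.~2.3.4]{Ror2} now produces the isomorphism. Separability is not needed for it. All the maps are $C(X)$-linear and each algebra is generated by $C(X)$ and a finite frame, so it suffices to arrange convergence on the two frames.
\end{proof}

\begin{proposition}\label{prop:iso}
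Let $E,F$ be regular with $\cC_E=\cC_F$. If $\psi:O_F\to O_E$ is a morphism whose index is a unit, then there is an isomorphism $\alpha:O_F\to O_E$ with $[u(\psi,\alpha)]=0$ in $K_1(O_E^G)$.
\end{proposition}

\begin{proof}
We first note that a morphism with invertible index, such as $\psi$, is surjective on $K_1$ of the fixed point algebras. Let $y\in K_1(O_E^G)$. By \eqref{eq:ind1}, the element $(\ind\psi)^{-1}\delta_E(y)$ is killed by $1-[F]$, so it equals $\delta_F(z)$ for some $z$. By \eqref{eq:ind2} and \eqref{eq:seq}, $y-\psi_*z$ comes from $K_1^{\cC_F}(C(X))$. Such elements lie in the image of $\psi_*$, as $\psi$ is $C(X)$-linear.

Proposition~\ref{prop:exist} provides a morphism $\varphi:O_E\to O_F$. Since $\psi_*$ is surjective, we may multiply $\varphi$ by a unitary to get $[u(\psi\varphi,\id)]=0$. Then $\psi_*\varphi_*=\id$ by Theorem~\ref{thm:unique}. Also $\ind\psi\cdot\ind\varphi=1$, so $\varphi_*$ is surjective. Thus $\psi_*$ is bijective, and Lemma~\ref{lem:elliott} with $Y=\emptyset$ gives an isomorphism $\alpha$ that is approximately unitarily equivalent to $\psi$.

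Choose an invariant unitary $v$ such that $u(\psi,\Ad v\circ\alpha)$ is close to $1$. Then
\[
[u(\psi,\alpha)]=[u(\Ad v\circ\alpha,\alpha)]=[v]-[\lambda_\alpha(v)].
\]
This vanishes, because $\lambda_\alpha=\alpha\lambda\alpha^{-1}$ is equivariantly homotopic to the identity.
\end{proof}

Propositions~\ref{prop:exist} and~\ref{prop:iso} prove Theorem~\ref{thm:main} for regular bundles. To include exceptional orbits we need a way to glue isomorphisms.

\begin{lemma}\label{lem:lift}
Let $E$ be regular and let $Y\subset X$ be closed and invariant. An automorphism $\gamma$ of the $G$-$C(Y)$-algebra $O_E(Y)$ with $[u(\gamma,\id)]=0$ in $K_1(O_E(Y)^G)$ lifts to an automorphism of the $G$-$C(X)$-algebra $O_E$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:K1}, the unitaries $u(\gamma,\id)$ and $u(\gamma^{-1},\id)=\gamma^{-1}(u(\gamma,\id))^*$ are homotopic to $1$. So they lift to unitaries of $O_E^G$ which are homotopic to $1$. This gives morphisms $\psi,\varphi:O_E\to O_E$ lifting $\gamma$ and $\gamma^{-1}$, both homotopic to the identity. The morphism $\psi$ is bijective on $K_*(O_E^G)$ and on $K_*(O_E(Y)^G)$. By the five lemma it is bijective on $K_1(J_E^G)$. Apply Lemma~\ref{lem:elliott}.
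\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is clear that (i) implies (ii), and Proposition~\ref{prop:necessary} shows that (ii) implies (iii). Assume (iii) and that $Z_F/G$ is empty or totally disconnected. If $x\in Z_F$, then Lemma~\ref{lem:rigid}(a) gives $E_x\cong F_x$ and $h_x=1$. The same applies with $E$ and $F$ interchanged, so $Z_E=Z_F$. Call this set $Z$, and write $A(Y)=O_F(Y)^G$.

By \eqref{eq:seq}, the modules $E_{O_F}$ and $O_F$ have the same class in $K_0(A(X))$. So for some $m$ there is an equivariant unitary
\[
U:E_{O_F}\oplus O_F^{\,m}\to O_F\oplus O_F^{\,m}.
\]
The class of $U$ in $K^{\cC_F}(X,O_F)$ has the same image in $K(\cC_F)$ as $h\tau_F$. Enlarging $m$ and composing $U$ with a unitary matrix over $A(X)$, we may assume by \eqref{eq:rel} that this class equals $h\tau_F$. For a closed invariant set $Y$ and a morphism $\varphi:O_E(Y)\to O_F(Y)$, put
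\[
d(\varphi)=[(S_\varphi\oplus1_m)\,U^*|_Y]\in K_1(A(Y)).
\]
This is compatible with restriction, and
\begin{equation}\label{eq:d}
\delta_F\,d(\varphi)=\ind\varphi-h|_Y,\qquad d(\psi)-d(\varphi)=[u(\psi,\varphi)].
\end{equation}

We first construct an isomorphism near $Z$. Let $x\in Z$. The isomorphism $E_x\cong F_x$ extends to an equivariant unitary over a closed invariant neighborhood $Y_x$ of the orbit $Gx$. It induces an isomorphism $\beta_x:O_E(Y_x)\to O_F(Y_x)$ of index $1$. We have $A(Gx)=O_{F_x}^{G_x}$, and $\delta_{F_x}$ is injective on its $K_1$-group. Since $h_x=1$, \eqref{eq:d} shows that $d(\beta_x)$ vanishes over $Gx$. By continuity of $K_1$ we may shrink $Y_x$ so that $d(\beta_x)=0$.

As $Z/G$ is compact and totally disconnected, $Z$ is a finite disjoint union of closed invariant sets, each lying in the interior of some $Y_x$. These sets have pairwise disjoint closed invariant neighborhoods inside the respective $Y_x$. Their union is a closed invariant neighborhood $Y'$ of $Z$, and over it we have an isomorphism $\beta$ with $d(\beta)=0$.

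Let $Y$ be the complement of the interior of $Y'$. Over $Y$ both bundles are regular and (iii) still holds. Proposition~\ref{prop:exist} gives a morphism $\varphi:O_E(Y)\to O_F(Y)$. After multiplying it by a unitary we have $d(\varphi)=0$. Then $\ind\varphi=h|_Y$ is a unit. By Proposition~\ref{prop:iso} and \eqref{eq:d}, there is an isomorphism $\alpha:O_E(Y)\to O_F(Y)$ with $d(\alpha)=0$.

Over $Y\cap Y'$ we get $[u(\alpha,\beta)]=0$. Hence the automorphism $\gamma=\beta^{-1}\alpha$ of $O_E(Y\cap Y')$ satisfies $[u(\gamma,\id)]=0$. By Lemma~\ref{lem:lift} it lifts to an automorphism $\tilde\gamma$ of $O_E(Y)$. The isomorphisms $\alpha\tilde\gamma^{-1}$ over $Y$ and $\beta$ over $Y'$ agree on $Y\cap Y'$. Together they define an isomorphism $O_E\cong O_F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trivial}]
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are clear. By \eqref{eq:absorb}, $1-[F]$ annihilates the module $K_0(O_F)$. By \eqref{eq:seq}, every element that annihilates the class of the unit is a multiple of $1-[F]$. So the annihilator of $K_0(O_F)$ is exactly $(1-[F])K^0(X)$, and (iii) implies (iv).

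Assume (iv), and write $1-[E]=(1-[F])h$ and $1-[F]=(1-[E])h'$. At each point the ranks of $h$ and $h'$ are positive integers with product $1$. Thus $h$ has rank one, and it is a unit by Lemma~\ref{lem:local}(b). For trivial $G$, the classes $\cC_E$ and $\cC_F$ consist of all bundles and $Z_F=\emptyset$. So Theorem~\ref{thm:main} gives (i).
\end{proof}

Corollary~\ref{cor:point} is Theorem~\ref{thm:main} for a one-point space, combined with Lemma~\ref{lem:rigid}(a).

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

Let $X=S^2$, $E=1\oplus(t\otimes L)$ and $F=1\oplus t$. By Lemma~\ref{lem:local}(a), both $\cC_E$ and $\cC_F$ consist of the bundles whose weights are all $\geq0$. Thus $K(\cC_F)=K^0(X)[t]$ and
\[
1-[E]=-t[L]=(1-[F])[L].
\]
Since $[L]$ is a unit, condition (iii) holds.

Suppose that $\varphi:O_E\to O_F$ is a morphism. As $t$ is not a zero divisor, \eqref{eq:ind1} forces $\ind\varphi=[L]$. By the proof of Proposition~\ref{prop:free}, $-\ind\varphi$ is the Fredholm index of an equivariant lift $E\otimes\cF\to\cF$ of $S_\varphi$. Its constant term in $t$ is the index of the restriction of this operator to the weight zero parts.

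Let $s_1,s_2$ be the generators of $F$, of weights $0$ and $1$, and let $\xi_0$ be the invariant unit section of $E$. The weight zero part $\cF_0$ of $\cF$ is $C(X)\otimes\ell^2(\mathbb N)$, spanned by the tensor powers of $s_1$. The weight zero part of $E\otimes\cF$ is $\xi_0\otimes\cF_0$. On it the operator is given by an invariant lift $y\in T^\TTT$ of $\varphi(\xi_0)$.

The algebra $T^\TTT$ is the closed $C(X)$-linear span of the elements $s_\mu s_\nu^*$ in which the words $\mu$ and $\nu$ contain $s_2$ equally often. Those which involve $s_2$ vanish on $\cF_0$, and $s_1$ acts there as the unilateral shift. So $y$ restricts to a continuous family of Fredholm operators in the classical Toeplitz algebra, with a scalar symbol $f:S^2\times\TTT\to\CCC\setminus\{0\}$. Since $S^2$ is simply connected, $f$ is homotopic to $(x,z)\mapsto z^k$ for some $k\in\ZZZ$. The index of the family is therefore the integer $-k$. It follows that $[L]=k$ in $K^0(S^2)$, which contradicts $c_1(L)\neq0$. \qed

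By Lemma~\ref{lem:morita}, these two algebras are not even Morita equivalent as $\TTT$-$C(S^2)$-algebras.

\end{document}
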